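\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ps}{\widehat{\C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Set}{\mathbf{Set}}

\title[A trichotomy for filtered colimit elimination]{A trichotomy for filtered colimit elimination over presheaf categories}
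\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkhoff's variety theorem extends to algebras over any locally finitely presentable base, at the price of requiring closure under filtered colimits. Kawase showed that this requirement can be dropped when the strongly connected components of the base satisfy the ascending chain condition. We determine what can happen when the base consists of the presheaves on a finite EI category, which covers all finite systems of dependent sorts. There are exactly three possibilities. The components form a finite poset, or a countably infinite poset whose dual is better-quasi-ordered, or a proper class into which every poset embeds. Filtered colimits can be eliminated precisely in the first two cases. For quivers we list the three types explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

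Birkhoff's theorem \cite{Bir} recognizes equational classes by their closure under products, subalgebras and quotients. Kawase \cite{Kaw1} extended it to algebras whose carriers are objects of a locally finitely presentable category $\A$. The extension also asks for closure under filtered colimits, which is already needed for infinitely many sorts \cite{ARV}. To decide when this extra condition is redundant, Kawase \cite{Kaw2} considered the poset $\sigma(\A)$ of \emph{strongly connected components}, obtained by ordering objects by the existence of a morphism. The ascending chain condition (ACC) on $\sigma(\A)$ is sufficient for \emph{filtered colimit elimination}, and a partial converse holds.

This leaves the problem of understanding $\sigma(\A)$ for the bases that occur in practice. The examples in \cite{Kaw2} are treated one at a time, and they behave erratically: cospans of sets have six components, while two diagram shapes with only four and five objects violate ACC.

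We find the general pattern for the category $\Ps$ of presheaves on a finite \emph{EI category} $\C$, that is, a finite category whose endomorphisms are invertible. Finite posets, finite groups and finite direct categories are of this kind. The last of these describe finite systems of dependent sorts.

The answer is governed by one number. An \emph{edge} is a representable presheaf with at least two minimal non-empty subpresheaves. A \emph{link} of $\C$ is an EI category of smaller height, obtained by fixing the elements of minimal sort. The \emph{width} of $\C$ measures the antichains of finite connected presheaves above an edge, in $\C$ and in its iterated links (Definition~\ref{def:width}).

\begin{theorem}[Trichotomy]\label{thm:main}
Let $\C$ be a finite EI category.
\begin{enumerate}
\item \emph{(Finite type)} If $\wid\C\le1$, then $\sigma(\Ps)$ is finite.
\item \emph{(Tame)} If $\wid\C=2$, then $\sigma(\Ps)$ is countably infinite and its dual is better-quasi-ordered.
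\item \emph{(Wild)} If $\wid\C\ge3$, then every small poset embeds into $\sigma(\Ps)$.
\end{enumerate}
Moreover, for every partial Horn theory $\bS$ whose category of models is equivalent to $\Ps$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\bS$ admits filtered colimit elimination.
\item $\Ps$ satisfies ACC.
\item The strongly connected components of $\Ps$ form a set.
\item Every presheaf is strongly connected with a finite one.
\item $\wid\C\le2$.
\end{enumerate}
\end{theorem}

Thus three incomparable finite presheaves above an edge already force every poset to appear. Birkhoff's theorem in its HSP form fails over these bases only when the components are as complicated as possible. The same boundary separates polynomial-time from NP-complete homomorphism problems (Corollary~\ref{cor:complexity}).

Section~\ref{sec:pre} collects notation and quoted results, and Section~\ref{sec:link} introduces links and width. In Section~\ref{sec:wild} we encode arbitrary graphs using three suitable presheaves. Section~\ref{sec:tame} is the main part. It shows that, in width at most two, a finite connected presheaf can be reduced either to a link or to a path joining two fixed ends. Section~\ref{sec:main} completes the proof, and Section~\ref{sec:quiver} determines the type of every finite connected acyclic quiver.

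The closest earlier work is that of Trnkov\'a and Reiterman \cite{TR}, who characterized the preordered sets whose presheaves contain every category of algebras as a full subcategory. A finite poset with this property is wild in our sense. Their question concerns full embeddings rather than chain conditions, and we have not compared their list with Theorem~\ref{thm:quiver}. An instance of our boundary is known for oriented paths, which form a chain up to height three and are universal from height four \cite{HNOS}. The same order on the finite members of a variety is studied in \cite{DGP}. Replacing the arcs of a graph by a gadget is a classical technique \cite{PT}, and so is separating trees from structures with cycles by large girth and chromatic number \cite{NT}. The names of the three types are borrowed from linear representation theory \cite{Gab,Dro}, although no result from that theory is used.

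Two things are not done here. We do not treat finite categories with non-trivial idempotents, and we give no algorithm that computes the width of an arbitrary finite EI category.

In summary:
\begin{itemize}
\item We prove a finite--tame--wild trichotomy for presheaves on finite EI categories, and show that filtered colimit elimination holds exactly outside the wild case (Theorem~\ref{thm:main}).
\item We describe all presheaves in the non-wild case up to strong connectedness (Theorem~\ref{thm:structure}), and classify quivers (Theorem~\ref{thm:quiver}).
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Filtered colimit elimination}
We write $X\le Y$, and say that $Y$ is \emph{above} $X$, if there is a morphism $X\to Y$. We write $X\sim Y$ if $X\le Y\le X$, and $X<Y$ if $X\le Y\not\le X$. The $\sim$-classes are the strongly connected components. ACC says that there is no infinite sequence $X_0<X_1<\cdots$.

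A partial Horn theory $\bS$ \emph{admits filtered colimit elimination} if the following holds for every theory morphism $\rho\colon\bS\to\bT$: a replete full subcategory of $\bT$-models that is closed under products, $\bT$-closed subobjects and $U^\rho$-local retracts is also closed under filtered colimits. It is then definable by $\rho$-relative judgments. We refer to \cite{Kaw2} for these notions, since they enter only through the next theorem.

\begin{theorem}[{\cite[Theorems 5.4 and 5.16]{Kaw2}}]\label{thm:kawase}
Let $\A$ be the category of models of a partial Horn theory $\bS$.
\begin{enumerate}
\item If $\A$ satisfies ACC, then $\bS$ admits filtered colimit elimination.
\item If $\bS$ admits filtered colimit elimination and $0\to1$ is a strong monomorphism in $\A$, then the finitely presentable objects of $\A$ satisfy ACC.
\end{enumerate}
\end{theorem}

The hypothesis on $0\to1$ holds in every presheaf category.

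\subsection{Better-quasi-orders}
Give the set of infinite subsets $S\subseteq\mathbb N$ the product topology, and put $S^-=S\setminus\{\min S\}$. We call a preordered class \emph{strongly noetherian} if there is no locally constant map $f$ into it with $f(S^-)\not\le f(S)$ for all $S$. This says that its dual is better-quasi-ordered \cite{NW,Sim}.

A strongly noetherian class satisfies ACC and has no infinite antichain. Finite posets and duals of well-orders are strongly noetherian, and the property passes to finite unions and to monotone images \cite{Sim}.

\begin{lemma}\label{lem:bqo}
If the finite connected presheaves on a finite category form a strongly noetherian class, then so do all finite presheaves.
\end{lemma}
\begin{proof}
Suppose that $f(S^-)\not\le f(S)$ for all $S$. Choose a connected component $g(S)$ of $f(S^-)$ with $g(S)\not\le f(S)$, depending only on $f(S)$ and $f(S^-)$. Then $g$ is locally constant. Since $g(S^-)\not\le f(S^-)$ and $g(S)\le f(S^-)$, we have $g(S^-)\not\le g(S)$.
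\end{proof}

\subsection{Vertices and blocks}
From now on $\C$ is a finite EI category, tacitly replaced by a skeletal one. Its \emph{height} is the largest number of objects in a chain of non-invertible morphisms. An element $x\in X(c)$ has \emph{sort} $c$, and the subpresheaf $\langle x\rangle$ it generates is a \emph{cell}. We write $|X|$ for the number of elements of $X$. The finitely presentable presheaves are the finite ones. A \emph{core} is a finite presheaf whose endomorphisms are all invertible. Every finite presheaf retracts onto a core, which is unique up to isomorphism.

An object $v$ is \emph{minimal} if every morphism into $v$ is invertible. The elements of minimal sort form a subpresheaf $X^0$, the \emph{socle}. It is a coproduct of \emph{orbits}, that is, of transitive $\Aut(v)$-sets with $v$ minimal. These orbits are the \emph{vertices} of $X$. Every cell contains a vertex, and a morphism maps each vertex onto a vertex of the same sort.

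\begin{definition}
A presheaf is \emph{lean} if it has at most one vertex of each sort. An \emph{edge} is a representable presheaf with at least two vertices.
\end{definition}

Two vertices are \emph{adjacent} if they lie in a common cell. Distances and diameters refer to this graph, and morphisms do not increase distances. The graph is connected whenever $X$ is. Hence, in a connected presheaf with at least two vertices, every vertex lies in the image of an edge.

Let $\C^+\subseteq\C$ be the full subcategory of non-minimal objects. Restriction $X\mapsto X^+$ has a fully faithful left adjoint $L$, which preserves finiteness, connectedness and representables. A \emph{block} of $X$ is a presheaf $LW$, with $W$ a connected component of $X^+$, together with the counit $LW\to X$. A vertex $p$ of a block is an \emph{incidence}, and the counit attaches it to a vertex of $X$.

The presheaf $X$ is obtained by gluing its blocks to its vertices along the incidences. Let $\Gamma(X)$ be the bipartite multigraph whose nodes are the vertices and the blocks, joined by the incidences. A morphism carries each block into a unique block, so $\Gamma$ is a functor.

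A block is \emph{long} if it has at least two vertices. The \emph{star} at a vertex $x$ is the union of $x$ with the images of the one-vertex blocks attached to it. The \emph{pieces} of $X$ are its stars and its long blocks. The \emph{pieces at $x$} are the star at $x$ and the long blocks incident with $x$.

\section{Links and width}\label{sec:link}

Let $Z=Z^0$ be a lean socle. There are finitely many of these up to isomorphism, and every endomorphism of $Z$ belongs to the finite group $\Aut(Z)$.

\begin{definition}
The \emph{link} $\C_Z$ has as objects the pairs $(c,\xi)$ with $c\in\C^+$ and $\xi\colon\C(-,c)^0\to Z$. A morphism $(c,\xi)\to(d,\eta)$ is a morphism $f\colon c\to d$ with $\eta\circ\C(-,f)^0=\xi$.
\end{definition}

The link is a finite EI category, and it has smaller height if $\C$ is non-empty. A presheaf $W$ on $\C_Z$ gives a presheaf $W^\sharp$ on $\C$ with socle $Z$: put $W^\sharp(c)=\coprod_\xi W(c,\xi)$, and let $\xi$ determine the restrictions to minimal objects. This identifies presheaves on $\C_Z$ with presheaves on $\C$ having socle $Z$, the morphisms being those that fix $Z$ pointwise. The group $\Aut(Z)$ acts on them, and
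\begin{equation}\label{eq:link}
W^\sharp\le V^\sharp\iff W\le\alpha V\ \text{ for some }\alpha\in\Aut(Z).
\end{equation}

\begin{definition}\label{def:width}
The \emph{iterated links} of $\C$ are $\C$ itself, its links, their links, and so on. We define $\wid\C$ as the supremum of all $n$ such that, over some iterated link, there are $n$ pairwise incomparable finite connected presheaves above a common edge.
\end{definition}

\begin{lemma}\label{lem:transfer}\quad
\begin{enumerate}
\item If $V\le W$ and $W^\sharp\le V^\sharp$, then $W\le V$. In particular, $(-)^\sharp$ preserves strict inequalities.
\item Let $\kappa$ be infinite. If $\C_Z$ has an antichain of $\kappa$ connected presheaves, then so does $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:link}, $V\le W\le\alpha V$ for some $\alpha$. Since $\alpha$ has finite order, $V\le\alpha V\le\alpha^2V\le\cdots$ returns to $V$. Hence $W\le V$.

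(ii) Let $(W_i)$ be the antichain, and let $X_i\subseteq W_i^\sharp$ be generated by the elements of non-minimal sort. Each $X_i$ is connected, and we may assume that they all have the same socle. A morphism $X_i\to X_j$ then extends to $W_i^\sharp\to W_j^\sharp$ by the identity on the remaining vertices.

Suppose that $X_{i_0}\le\dots\le X_{i_m}$ with distinct indices and $m=|\Aut(Z)|$. By \eqref{eq:link}, we get $\alpha_0W_{i_0}\le\dots\le\alpha_mW_{i_m}$ for suitable $\alpha_j$. Two of the $\alpha_j$ coincide, which contradicts the choice of the $W_i$. So chains among the $X_i$ have bounded length, and the family is a finite union of antichains. One of these has size $\kappa$.
\end{proof}

\section{Forks and wildness}\label{sec:wild}

Let $K$ be an edge, $t$ a vertex of $K$, and $U\subseteq K$ a cell having exactly one vertex $s\ne t$. The \emph{zigzag on $K$} of length $n$, with \emph{ports} $U$ and $t$, consists of $n$ copies of $K$ in a row, glued alternately along $U$ and along $t$. Unless we say otherwise, $U=s$. The copies of $s$ and $t$ are the \emph{joints} $x_0,\dots,x_n$, and $d(x_i,x_j)=|i-j|$.

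Given a morphism $K\to Q$, we \emph{attach} $Q$ at a joint by taking the pushout along $s\to Q$ or $t\to Q$. An attached presheaf is called a \emph{centre}. One centre may be attached to several zigzags, always along the same map.

\begin{lemma}\label{lem:local}
Let $W$ be built from zigzags on $K$ and centres at mutual distance greater than $r+2$. Let $T$ be connected of diameter at most $r$, with $T\not\le K$. Then for every $f\colon T\to W$ there is a centre $Q\ge T$ at distance at most $1$ from $f(T)$.
\end{lemma}
\begin{proof}
At most one centre is within distance $1$ of $f(T)$. If there is none, then $f(T)$ lies in the union of the copies of $K$ that meet no centre. This union maps to $K$, contrary to $T\not\le K$. So there is such a centre $Q$. Then $f(T)$ lies in the union of $Q$ and the copies of $K$ that meet no other centre, and this union maps to $Q$.
\end{proof}

\begin{definition}
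A \emph{fork} above an edge $K$ is a triple $(A,B,M)$ of finite connected presheaves above $K$ such that
\[
A\not\le B,\qquad B\not\le A,\qquad A\not\le M,\qquad B\not\le M,\qquad M\not\le K.
\]
\end{definition}

Any three pairwise incomparable finite connected presheaves above $K$ form a fork.

\begin{proposition}\label{prop:wild}
Suppose that there is a fork above $K$. Then one can assign to each quiver $G$ a presheaf $W_G$ so that
\[
G\le H\iff W_G\le W_H .
\]
If $G$ is finite, so is $W_G$. If $G$ is connected, then $W_G$ is connected and above $K$.
\end{proposition}
\begin{proof}
Let $(A,B,M)$ be the fork, let $r$ bound the diameters of its members, and choose an even $\ell>4r+2$. Take a centre $A_p\cong A$ for each node $p$ of $G$, and a centre $B_e\cong B$ for each arc $e$. For an arc $e\colon p\to q$, add two zigzags of length $3\ell$:
\begin{itemize}
\item one from $A_p$ to $B_e$, with a copy of $M$ attached at $x_\ell$;
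\item one from $A_q$ to $B_e$, with a copy of $M$ attached at $x_{2\ell}$.
\end{itemize}
All attachments are made along $s$. This defines $W_G$, functorially in $G$. Write $a_p$ and $b_e$ for the attaching vertices of $A_p$ and $B_e$. Finite distances between attaching vertices are multiples of $\ell$, and $d(a_p,b_e)\ge3\ell$.

Let $f\colon W_G\to W_H$ be a morphism. None of $A,B,M$ is below $K$, so Lemma~\ref{lem:local} applies to each centre of $W_G$. By the fork conditions, there are a node $p'$ and an arc $e'$ with
\[
d(f(a_p),a_{p'})\le2r+1,\qquad d(f(b_e),b_{e'})\le2r+1.
\]
Let $p$ be the source of $e$, and let $m$ be the attaching vertex of $M$ on the corresponding zigzag. Then $f(m)$ is within $2r+1$ of some attaching vertex $m'$. Since $4r+2<\ell$, we obtain $d(a_{p'},m')\le\ell$ and $d(m',b_{e'})\le2\ell$. Hence $m'$ is the joint $x_\ell$ of a zigzag from $a_{p'}$ to $b_{e'}$. As $m'$ carries a centre, $p'$ is the source of $e'$.

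Targets are treated in the same way. So $p\mapsto p'$, $e\mapsto e'$ is a morphism $G\to H$.
\end{proof}

\begin{corollary}\label{cor:wild}
If there is a fork over some iterated link of $\C$, then $\wid\C$ is infinite, the finite presheaves on $\C$ violate ACC, and every small poset embeds into $\sigma(\Ps)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:wild} in that link. Directed cycles of prime length show that the width is infinite. Directed paths give a strictly ascending sequence, which passes to $\C$ by Lemma~\ref{lem:transfer}(i).

There are antichains of connected quivers of every cardinality, since every small category, in particular every discrete one, embeds fully into connected directed graphs \cite{PT}. By Lemma~\ref{lem:transfer}(ii), $\C$ has an antichain $(X_i)_{i\in\kappa}$ of connected presheaves for every infinite $\kappa$. The map $I\mapsto\coprod_{i\in I}X_i$ embeds the power set of $\kappa$ into $\sigma(\Ps)$, and every poset embeds into a power set.
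\end{proof}

\section{Presheaves in width at most two}\label{sec:tame}

Throughout this section, $\wid\C\le2$ and all presheaves are finite. By Corollary~\ref{cor:wild}, there are no forks.

\begin{lemma}\label{lem:pair}
Let $A,B$ be incomparable connected presheaves above an edge $K$. Then every connected $M\ge K$ is strongly connected with $K$, with $A$ or with $B$, or else is above both $A$ and $B$. Up to $\sim$, there is no other incomparable pair of connected presheaves above $K$.
\end{lemma}
\begin{proof}
Let $M\not\le K$. Since $(A,B,M)$ is not a fork, we may assume that $M\ge A$. If $M>A$ and $M\not\ge B$, then $(M,B,A)$ is a fork. This proves the first assertion.

Let $A',B'$ be another incomparable pair. Since $(A',B',A)$ is not a fork, we may assume that $A'\le A$. The first assertion gives $A'\sim A$, and then $B'\sim B$.
\end{proof}

We call $A,B$ \emph{the pair} of $K$, if it exists.

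\subsection{Cores are trees}

\begin{proposition}\label{prop:tree}
If $Y$ is a connected core, then $\Gamma(Y)$ is a tree.
\end{proposition}
\begin{proof}
Suppose that an incidence $p$, attached to the vertex $s$, lies on a cycle of $\Gamma(Y)$. Two parallel incidences count as a cycle. Attach $p$ to a new copy $s'$ of $s$ instead. The result $Y'$ is connected and has at least two vertices, so it is above an edge $K$.

For a finite quiver $G$, form $Y_G$ from a copy $s_x$ of $s$ for each node $x$ and a copy of $Y'$ for each arc $x\to x'$, identifying $s$ with $s_x$ and $s'$ with $s_{x'}$. This is functorial in $G$, and there is a projection $Y_G\to Y$. Forests, girth and chromatic number below refer to the underlying graph. We make three observations.
\begin{enumerate}[label=(\arabic*)]
\item \emph{If $F$ is a forest, then $Y\not\le Y_F$.} Otherwise the projection has a section, because $Y$ is a core. The section lifts the cycle through $p$ to a cycle of $\Gamma(Y_F)$ through a copy of $p$. But removing any copy of $p$ disconnects its two ends in $\Gamma(Y_F)$.
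\item \emph{If $T\le Y_G$ and $G$ has girth greater than $|T|$, then $T\le Y_F$ for a forest $F$.} Indeed, the image of $T$ involves at most $|T|$ arcs.
\item \emph{If $Y_G\le T$ and $G$ has chromatic number greater than $|T|$, then $Y\le T$.} Fix an element of $s$, and colour each node by the image in $T$ of its copy of that element. Some arc has ends of equal colour. The map on its copy of $Y'$ agrees on $s$ and $s'$, so it descends to $Y$.
\end{enumerate}

Let $G_0$ be a directed cycle of length greater than $|Y|$. Every forest maps to $G_0$. By Erd\H os's theorem \cite{Erd}, we can choose connected $G_1,G_2,G_3$ such that the girth and the chromatic number of $G_i$ exceed $|Y|$ and $|Y_{G_j}|$ for all $j<i$.

By (1) and (2), $Y\not\le Y_{G_j}$ for every $j$. By (3), therefore, $Y_{G_i}\not\le Y_{G_j}$ for $j<i$. If $Y_{G_j}\le Y_{G_i}$ with $1\le j<i$, then (2) gives $Y_{G_j}\le Y_{G_0}$, which we have just excluded. So $Y_{G_1},Y_{G_2},Y_{G_3}$ are pairwise incomparable connected presheaves above $K$, a contradiction.
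\end{proof}

\begin{corollary}\label{cor:tree}\quad
\begin{enumerate}
\item Every block is strongly connected with a lean one, and every edge is lean.
\item Suppose that $W$ is connected, and that all its blocks are incident with two fixed vertices of different sorts. Then some endomorphism of $W$ carries all blocks into a single block.
\item If two edges have two vertex sorts in common, then they are comparable.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $V$ be a connected core on $\C^+$. Attach all vertices of $LV$ of any given sort to a single one-element vertex. The result is a core, so its graph has no parallel incidences. Hence $LV$ is lean. Every block is strongly connected with such an $LV$. An edge is itself of this form, since representables on an EI category are cores.

(ii) Retract $W$ onto a core $W_0$. The images of the two vertices are distinct, and they have at most one common neighbour in the tree $\Gamma(W_0)$.

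(iii) Attach both edges to one-element vertices, one for each sort that occurs, and apply (ii).
\end{proof}

By (i), the image of an edge always has at least two vertices. In particular, morphisms carry long blocks into long blocks.

\subsection{Patching morphisms}
We next show that the automorphism groups do not obstruct the gluing of morphisms into a lean presheaf.

\begin{lemma}\label{lem:orbit}
Let $p$ be a vertex of a long block, and let $O'$ be an orbit. Then any two morphisms $p\to O'$ differ by an automorphism of $p$.
\end{lemma}
\begin{proof}
The vertex $p$ is a quotient of a vertex $O$ of an edge $K=\C(-,k)$. If $O$ has at most one morphism to each orbit, then so has $p$. So suppose that $\alpha\ne\beta$ are morphisms from $O$ to an orbit $O''$.

Let $Z$ be $K^0$ with $O$ replaced by $O''$. Attach two copies of $K$ to $Z$, one using $\alpha$ and the other using $\beta$. By Corollary~\ref{cor:tree}(ii), an endomorphism carries both copies into one of them, say the first. After passing to a power, it is the identity on $Z$. On the second copy it is an automorphism $\gamma$ of $K$ with $\alpha\circ\gamma|_O=\beta$. Thus $\gamma|_O$ is not the identity. Replace $\gamma$ by a power such that $\gamma|_O$ has prime order.

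Suppose that $\bar O=O/\langle\gamma\rangle$ has more than one element. Let $A=K/\langle\gamma\rangle$, let $B$ be $K$ with $O$ collapsed to a point, and let $M$ be $K$ with $O$ replaced by $\bar O$. Then:
\begin{itemize}
\item $A\not\le B$ and $A\not\le M$, since $\Aut(k)$ acts freely on $B(k)$ and $M(k)$, but not on $A(k)$;
\item $B\not\le A$ and $B\not\le M$, since a one-element orbit does not map to $\bar O$;
\item $M\not\le K$, since $\bar O$ does not map to the larger orbit $O$.
\end{itemize}
This is a fork, which is impossible. Hence $\langle\gamma\rangle$ is transitive on $O$, and $|O|$ is prime. Every quotient of $O$ is then $O$ itself or a point, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $N$ be a long block and $F$ a lean presheaf with $N\le F$. Then every morphism $N^0\to F^0$ extends to $N\to F$.
\end{lemma}
\begin{proof}
For each $g\in\prod_p\Aut(p)$, where $p$ ranges over the vertices of $N$, attach a copy of $N$ to $N^0$ along $g$. Call the result $W$. Since $N$ is above an edge, it has vertices of two different sorts. Corollary~\ref{cor:tree}(ii) therefore gives $W\le N\le F$.

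Choose $h\colon W\to F$. Restricting $h$ to the copies of $N$ shows that $h^0g$ extends to $N$ for every $g$. As $F$ is lean, Lemma~\ref{lem:orbit} says that every morphism $N^0\to F^0$ has this form.
\end{proof}

\begin{proposition}[Patching]\label{prop:patch}
Let $\varphi$ be a sort-preserving map from the vertices of $X$ to the vertices of $P$. Suppose that for each piece $Q$ of $X$ there is a lean subpresheaf $T\subseteq P$, with $Q\le T$, that contains $\varphi(x)$ whenever $Q$ is a piece at $x$. Then $X\le P$.

In particular, if $F$ is lean, then $X\le F$ if and only if every piece of $X$ is below $F$.
\end{proposition}
\begin{proof}
Map each star into its $T$. Since $T$ is lean, the star at $x$ sends $x$ onto $\varphi(x)$. This fixes the morphism on the socle of every long block, and Lemma~\ref{lem:twist} extends it to that block.
\end{proof}

\subsection{Bridges}
Fix an edge $K=\C(-,k)$ that has a pair $A,B$.

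\begin{lemma}\label{lem:long}
Let $Y\ge K$ be connected, with $Y\not\le A$ and $Y\not\le B$. Let $P$ be obtained by attaching $A$ and $B$ to the ends of a zigzag on $K$, with any ports. If the zigzag is long enough, then $P<Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, $Y\not\le P$. By Lemma~\ref{lem:pair}, $P$ and $Y$ are comparable.
\end{proof}

\begin{lemma}\label{lem:plain}\quad
\begin{enumerate}
\item Every edge below both $A$ and $B$ is isomorphic to $K$.
\item $K$ has exactly two vertices $s,t$, and every element outside them generates $K$.
\item Every long block below both $A$ and $B$ is isomorphic to $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K'$ be an edge below $A$ and $B$. Join $A$ and $B$ by a zigzag on $K'$ that is much longer than their diameters, and call the result $Y$. Let $z$ be its middle joint. Take $P$ and a morphism $f\colon P\to Y$ from Lemma~\ref{lem:long}. By Lemma~\ref{lem:local}, $f(A)$ and $f(B)$ lie near opposite ends of $Y$. Since $z$ separates these ends, some joint of $P$ is mapped to $z$.

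(i) A copy of $K$ through that joint is mapped into the zigzag of $Y$, away from the centres. Hence $K\le K'$. As $K'$ is below $A$ and $B$, Lemma~\ref{lem:pair} gives $K'\sim K$. Strongly connected representables on an EI category are isomorphic.

(ii) Let $s,t$ be two vertices of $K$. Suppose that $u\notin s\cup t$ does not generate $K$. By (i), the cell $U=\langle u\rangle$ has only one vertex, and we may assume that this vertex is not $t$. Use $K'=K$ with ports $s,t$ for $Y$, and ports $U,t$ for $P$.

Some joint $y$ of $P$ of type $t$ is mapped within distance $1$ of $z$. Let $y'$ be the next joint of type $t$ in the direction of $B$. Then $y$ and $y'$ lie in two copies of $K$ that share $U$. Each of these is mapped isomorphically onto a copy of $K$ in $Y$. Automorphisms of the lean presheaf $K$ preserve $s$ and $t$, so $f(u)$ lies in no joint. Hence both copies are mapped onto the same copy, and $f(y')=f(y)$.

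Repeating this, all later joints of type $t$ are mapped to $f(y)$. This is impossible, because $f(B)$ is far from $z$.

(iii) Such a block $N$ is above an edge, which is $K$ by (i). So $N\le K$ by Lemma~\ref{lem:pair}. By (ii), $K^+$ is a single free $\Aut(k)$-orbit. Since $N^+$ is connected and maps to $K^+$, it is isomorphic to $K^+$.
\end{proof}

For the rest of this subsection, assume that $A$ and $B$ are lean cores.

\begin{definition}
The images of $s$ and $t$ under a morphism $K\to X$ are called \emph{$K$-vertices}, and are said to be \emph{$K$-adjacent}. A \emph{$K$-walk} is a sequence of $K$-vertices in which consecutive ones are $K$-adjacent.

A vertex $x$ is an \emph{$A$-vertex} if some piece at $x$ is not below $B$. It is a \emph{$B$-vertex} if some piece at $x$ is not below $A$.
\end{definition}

\begin{lemma}\label{lem:walk}\quad
\begin{enumerate}
\item Morphisms preserve $A$-vertices and $B$-vertices.
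\item If $Y\ge K$ is connected, $Y\not\le A$ and $Y\not\le B$, then $Y$ has a $K$-walk from an $A$-vertex to a $B$-vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N(x)$ be obtained from $x$ by attaching all blocks incident with $x$, along their incidences with $x$ only. By Proposition~\ref{prop:patch}, $x$ is an $A$-vertex if and only if $N(x)\not\le B$. A morphism $f$ induces a morphism $N(x)\to N(f(x))$, so $f(x)$ is an $A$-vertex if $x$ is. The case of $B$-vertices is symmetric.

(ii) The lean presheaf $A$ has exactly two $K$-vertices, and they are $K$-adjacent. Suppose that neither is an $A$-vertex. By Lemma~\ref{lem:plain}(iii), all long blocks at them are copies of $K$. So $A$ has no other vertex, and $A\le B$ by Proposition~\ref{prop:patch}. This is a contradiction.

The same argument applies to $B$. Hence the presheaf $P$ of Lemma~\ref{lem:long}, with ports $s,t$, has a walk of the required kind. Map it to $Y$.
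\end{proof}

Write $n(Y)$ for the least length of such a walk. A \emph{bridge of length $n$} is a presheaf obtained by gluing $A$, then $n$ quotients of $K$, then $B$ in a row, each to the next along a vertex. There are finitely many bridges of each length.

\begin{proposition}\label{prop:bridge}
Let $X$ be connected and above both $A$ and $B$. Suppose that
\begin{enumerate}[label=(H\arabic*)]
\item every piece of $X$ is below $A$ or below $B$, and
\item no lean connected presheaf below $X$ is above both $A$ and $B$.
\end{enumerate}
Then $X$ is strongly connected with a bridge of length $n(X)$.
\end{proposition}
\begin{proof}
\emph{Step 1. A vertex $y$ that is both an $A$-vertex and a $B$-vertex is a $K$-vertex.}

By (H1), there are distinct pieces $Q\le A$ and $Q'\le B$ at $y$, with $Q\not\le B$ and $Q'\not\le A$. By symmetry we may assume that $Q$ is a long block. Attach $Q$ to $y$ along one incidence $p$. Attach $Q'$ to $y$ as well, along one incidence if it is a block.

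Choose an edge $K'\to Q$ whose image contains a vertex $p'\ne p$. Attach a new copy of $K'$ to $p'$. Then attach $A$ to another vertex of this copy, using $K'\to Q\to A$. Call the result $Y$.

Apart from $y$, the side of $Y$ containing $Q$ has no $B$-vertex, and the side containing $Q'$ has no $A$-vertex. So the walk given by Lemma~\ref{lem:walk}(ii) passes through $y$. A morphism $K\to Y$ through $y$ lands in the part formed by $Q$, $y$ and $Q'$, and this part maps to $X$. Hence $y$ is a $K$-vertex of $X$.

\emph{Step 2. If $x$ is a $K$-vertex and an $A$-vertex, then some morphism $A\to X$ maps an $A$-vertex of $A$ isomorphically onto $x$.}

We construct a lean connected $T\ge K$ that contains $x$ as an $A$-vertex, together with a morphism $T\to X$ fixing $x$. If the star at $x$ is not below $B$, let $T$ be this star with $K$ attached at $x$.

Otherwise there is a long block $Q\le A$ with $Q\not\le B$, attached to $x$ by an incidence $p$. Consider the cells $\langle e\rangle\subseteq Q$ that contain $p$ and have at least two vertices. There is at least one. Write $Q_e=L(\langle e\rangle^+)$, a quotient of an edge $K_e$. If every $Q_e$ were isomorphic to $K$, then by Lemma~\ref{lem:plain}(ii) each $\langle e\rangle^+$ would be a connected component of $Q^+$. This would give $Q\cong K\le B$. So some $Q_e$ is not isomorphic to $K$, and $Q_e\not\le B$ by Lemma~\ref{lem:plain}(iii).

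If $K_e$ has vertices of the sorts of both $s$ and $t$, then $K\le K_e$ by Corollary~\ref{cor:tree}(iii) and Lemma~\ref{lem:plain}(i). In this case let $T$ be $Q_e$ attached to $x$. Otherwise let $T$ consist of $Q_e$ and $K$, both attached to $x$.

In every case $T\not\le B$. By (H2) and Lemma~\ref{lem:pair}, $T\sim A$. So $T$ retracts onto a copy of $A$. This copy contains every vertex of $T$, because $T$ is lean. By Lemma~\ref{lem:walk}(i), $x$ is an $A$-vertex of it. The symmetric statement holds for $B$.

\emph{Step 3. Construction of the bridge.}

Put $n=n(X)$, and let $x_0,\dots,x_n$ be a shortest $K$-walk from an $A$-vertex to a $B$-vertex. Glue in a row the copy of $A$ given by Step 2 for $x_0$, the images of $K$ that witness the walk, and the copy of $B$ given by Step 2 for $x_n$. This is a bridge $P\le X$.

The $K$-vertices of $P$ form a path $x_{-1},x_0,\dots,x_n,x_{n+1}$, where $x_{-1}$ lies in $A$ and $x_{n+1}$ lies in $B$. By the minimality of $n$, the vertices $x_1,\dots,x_n$ are not $A$-vertices of $P$. Neither is $x_{n+1}$, since the pieces at it are pieces of $B$. Likewise, $x_{-1},\dots,x_{n-1}$ are not $B$-vertices of $P$.

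We claim that every shortest walk $x'_0,\dots,x'_n$ ends in the sort of $x_n$. Otherwise its sorts are opposite to those of the first walk throughout. Its bridge $P'$ is comparable with $P$ by Lemma~\ref{lem:pair}, say $P'\le P$. A morphism $P'\to P$ must send $x'_0$ to $x_{-1}$ and $x'_n$ to $x_{n+1}$. These are at distance $n+2$ on the path, a contradiction.

\emph{Step 4. $X\le P$.}

For a $K$-vertex $x$ of $X$, let $j(x)$ be the least length of a $K$-walk from an $A$-vertex to $x$. If this length exceeds $n$, or if there is no such walk, put $j(x)=n+1$. Let $\varphi(x)$ be whichever of $x_{j(x)-1}$ and $x_{j(x)}$ has the sort of $x$. Then $K$-adjacent vertices go to consecutive vertices of the path, and $A$-vertices go into $A$. By the claim in Step 3, $B$-vertices go into $B$.

Any other vertex $y$ lies on a long block that is not a copy of $K$. By Lemma~\ref{lem:plain}(iii), $y$ is an $A$-vertex or a $B$-vertex. By Step 1, it is not both. Let $\varphi(y)$ be the vertex of the same sort in $A$ or in $B$, respectively. It exists because the block maps there.

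We verify the hypothesis of Proposition~\ref{prop:patch}. The $n+2$ parts of $P$ are lean and above $K$.
\begin{itemize}
\item A piece that is not below $B$ is below $A$, and it lies only at $A$-vertices. So we can use $T=A$. Pieces that are not below $A$ are symmetric.
\item A long block below both $A$ and $B$ is a copy of $K$. Its two vertices go to consecutive vertices of the path, which lie in a common part.
\item Consider a star below both $A$ and $B$, at a vertex $x$. If $x$ is not a $K$-vertex, use $A$ or $B$. If it is, attach $K$ to the star. The result is below $A$ and $B$ by Proposition~\ref{prop:patch}, hence below $K$ by Lemma~\ref{lem:pair}. So any part containing $\varphi(x)$ will do.
\end{itemize}
Thus $X\le P$, and $X\sim P$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
Assume that the finite lean presheaves satisfy ACC, and let $X$ be connected. Then either $X$ is strongly connected with a lean presheaf, or $X$ satisfies the hypotheses of Proposition~\ref{prop:bridge} for some edge whose pair consists of lean cores.
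\end{theorem}

The ACC assumption always holds, as the induction in Section~\ref{sec:main} will show.

\begin{proof}
We may assume that $X$ has at least two vertices. Let $\mathscr T$ be the class of lean connected presheaves below $X$ that have at least two vertices. It contains an edge, so it has a maximal member $F$.

Suppose first that some $B\in\mathscr T$ is incomparable with $F$, and that both lie above a common edge $K$. Then put $A=F$, replace $A$ and $B$ by their cores, and let $\mathscr F=\{A,B\}$. By maximality, no member of $\mathscr T$ is above both $A$ and $B$, which is (H2). If there is no such $B$, let $\mathscr F=\{F\}$. Call a presheaf \emph{good} if it is below a member of $\mathscr F$.

\emph{Claim: if $T\in\mathscr T$ is above a good edge $K'$, then $T$ is good.}

When $\mathscr F=\{F\}$, the presheaf $T$ is comparable with $F$, so $T\le F$ by maximality. When $\mathscr F=\{A,B\}$, we may assume that $K'\le A$ and $T\not\le A$. Join $A$ and $T$ by a long zigzag on $K'$. The result is strictly above $A$, so it is above $B$ by Lemma~\ref{lem:pair}. Lemma~\ref{lem:local} now gives $B\le T$. Since $T$ is not above both $A$ and $B$, we get $T\sim B$. This proves the claim.

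Let $K_1\to X$ and $K_2\to X$ be morphisms from edges whose images share a vertex $x$, and suppose that $K_1$ is good. We show that $K_2$ is good. If the two edges have two vertex sorts in common, then they are comparable by Corollary~\ref{cor:tree}(iii). Either $K_2\le K_1$, or the claim applies to $T=K_2$. If they have only one vertex sort in common, attach both to $x$. This gives a member of $\mathscr T$, and the claim applies to it.

Some edge is below $F$, and $X$ is connected. Hence every edge below $X$ is good. Every member of $\mathscr T$ is above such an edge, so it is good as well.

Each long block of $X$ is strongly connected with a member of $\mathscr T$, by Corollary~\ref{cor:tree}(i). Each star lies in a member of $\mathscr T$, obtained by attaching an edge through its vertex. So all pieces of $X$ are good. If $\mathscr F=\{F\}$, then $X\sim F$ by Proposition~\ref{prop:patch}. Otherwise (H1) holds.
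\end{proof}

\section{The trichotomy}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) is Corollary~\ref{cor:wild}, since three pairwise incomparable finite connected presheaves above an edge form a fork.

Let $\wid\C\le2$. We show by induction on the height that the finite presheaves are strongly noetherian, and that they form finitely many components if $\wid\C\le1$. The empty category is trivial.

The links of $\C$ have smaller height and no greater width. Every finite lean presheaf has the form $W^\sharp$ for one of finitely many links. So the finite lean presheaves are strongly noetherian, and Theorem~\ref{thm:structure} applies.

For an edge $K$, let $\mathscr B_K$ be the class of presheaves to which Proposition~\ref{prop:bridge} applies. It is a chain by Lemma~\ref{lem:pair}. If $X\le X'$ in $\mathscr B_K$, then $n(X')\le n(X)$ by Lemma~\ref{lem:walk}(i). As there are finitely many bridges of each length, only finitely many components of $\mathscr B_K$ lie above any given one. So $\mathscr B_K$ is dually well-ordered.

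There are finitely many edges. Hence the finite connected presheaves are strongly noetherian, and so are all finite presheaves, by Lemma~\ref{lem:bqo}. If $\wid\C\le1$, then no edge has a pair. Every finite connected presheaf is then strongly connected with a lean one, so there are finitely many components. This completes the induction.

Now let $X$ be an arbitrary presheaf. Its finite subpresheaves form a directed set. By ACC, one of them, say $F$, is above all the others. The sets $\Hom(X',F)$, for finite $X'\subseteq X$, form a codirected system of non-empty finite sets. Its limit $\Hom(X,F)$ is non-empty, so $X\sim F$.

This proves (i), and also (ii) except for infinitude. If $\wid\C=2$, then an edge of some iterated link has a pair. Repeated use of Lemma~\ref{lem:long} gives a strictly descending sequence there. It passes to $\C$ by Lemma~\ref{lem:transfer}(i).

[(e)$\implies$(b),(c),(d)] This has just been shown.

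[(b)$\implies$(a)] This is Theorem~\ref{thm:kawase}(i).

[(a)$\implies$(e)] By Theorem~\ref{thm:kawase}(ii), the finite presheaves satisfy ACC. By Corollary~\ref{cor:wild}, there is no fork over any iterated link.

[(d)$\implies$(c)$\implies$(e)] The first implication is clear. The second follows from (iii).
\end{proof}

\begin{corollary}\label{cor:complexity}
Fix a finite EI category $\C$, and consider the problem of deciding whether $X\le Y$ for given finite presheaves. It is solvable in polynomial time if $\wid\C\le2$, and it is NP-complete otherwise.
\end{corollary}
\begin{proof}
Regard presheaves as relational structures, with a unary relation for each object and a binary relation for each morphism.

Let $\wid\C\le2$. Bridges have bounded treewidth, and passing from $W$ to $W^\sharp$ adds only the boundedly many elements of $Z$. By Theorem~\ref{thm:structure} and induction on the height, every finite presheaf is strongly connected with one of bounded treewidth. For left-hand structures with this property, the homomorphism problem is solvable in polynomial time \cite{DKV}.

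Otherwise, apply Proposition~\ref{prop:wild} in an iterated link that has a fork. Let $H$ be the complete graph on three nodes. A graph $G$ is $3$-colourable if and only if $W_{G+H}\le W_H$. Since $W_H\le W_{G+H}$, Lemma~\ref{lem:transfer}(i) transports this reduction to $\C$.
\end{proof}

\begin{remark}
The finiteness of $\C$ cannot be dropped. Presheaves on the ordinal $\omega$ are forests, and they are compared by their ordinal ranks, with the ill-founded ones at the top. Their components form a chain that violates ACC, so none of the three descriptions applies.
\end{remark}

\section{Computation for quivers}\label{sec:quiver}

If the underlying graph of a quiver is a tree, then its path category is a poset with that Hasse diagram. To \emph{hang a forest} below an element $m$ means to add finitely many such trees (possibly none), each having a greatest element, and to let $m$ cover these greatest elements.

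\begin{theorem}\label{thm:quiver}
Let $\C$ be the path category of a finite connected quiver without oriented cycles. Then $\C$ has finite type if and only if the quiver is a tree and $\C$ is one of the following posets.
\begin{enumerate}[label=(F\arabic*)]
\item A poset with a least or a greatest element.
\item A chain $o_1<\dots<o_t$ with two chains $q_1<\dots<q_s$ and $p_1<\dots<p_r$ above it, where $t,s,r\ge1$. A non-empty forest is hung below $q_s$, and a forest is hung below $p_r$. In addition, one of the following holds:
\begin{itemize}
\item $t=1$;
\item $r=s=1$;
\item $t=2$, $r=1$, and nothing is hung below $p_1$.
\end{itemize}
\end{enumerate}
It is tame if and only if it consists of elements $u<k>w$, an element $a$ covering $u$, and a further element $b$, in one of the following ways.
\begin{enumerate}[label=(T\arabic*)]
\item $b$ covers $w$, and forests are hung below $a$ and $b$.
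\item $b$ covers $k$, and forests are hung below $a$ and $b$.
\item $b$ covers $u$, and there are no other elements.
\end{enumerate}
In all other cases $\C$ is wild.
\end{theorem}
\begin{proof}
Suppose that an arc lies on a cycle of the underlying graph. For a prime $\ell$, put $\mathbb Z/\ell$ at every object. Let that arc act by adding $1$, and let all other arcs act as the identity. These presheaves form an infinite antichain, so $\C$ is wild.

From now on the quiver is a tree. We identify down-sets with subterminal presheaves, and write $\cup_o$ for gluing along $\dn o$.

\emph{The posets (F1) and (F2) have finite type.}
It suffices to count the components of connected presheaves $X$. If there is a greatest element, then the support of $X$ is principal, and $X$ is strongly connected with it. If there is a least element, then $X$ has exactly one element of that sort. It is therefore a presheaf on a disjoint union of smaller trees with least elements, and we use induction.

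For (F2), put $m=q_s$ and $m'=p_r$. Deleting $m$ or $m'$ leaves a disjoint union of smaller posets of types (F1) and (F2). So we may assume that every sort occurs in $X$. By connectedness, some elements of sorts $m$ and $m'$ have the same restriction to $o_1$.
\begin{itemize}
\item If $t=1$, these two elements give a global section, so $X\sim1$.
\item If $r=s=1$, let $i$ be largest such that two such elements agree at $o_i$. Then $X\sim\dn m\cup_{o_i}\dn m'$. For the morphism out of $X$, note that no element of sort $o_{i+1}$ lies below elements of both sorts $m$ and $m'$.
\item In the last case, every element of sort $o_1$ lies below one of sort $m$. Put $q_0=o_2$, and let $j$ be largest such that some elements of sorts $q_j$ and $p_1$ agree at $o_2$. If $j=s$, then $X\sim1$. Otherwise $X\sim\dn m\cup_{o_1}(\dn q_j\cup_{o_2}\dn p_1)$. For the morphism out of $X$, send an element of sort $o_2$ into the second part exactly when it lies below an element of sort $p_1$.
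\end{itemize}

\emph{The posets (T1)--(T3) are tame.}
Let $X$ be connected. Unless the sorts $a$, $b$ and $k$ all occur, $X$ is strongly connected with its support. Suppose that they do. The elements of sorts $u,k,w$ form a bipartite graph, in which the elements of sorts $a$ and $b$ mark certain nodes or arcs. By connectedness, some path joins marks of the two kinds.

If a shortest such path has length zero, then $X\sim1$. Otherwise, fold the graph onto a shortest path according to the distance from the $a$-marks, and send each sort in the forests to a single element. This retracts $X$ onto the subpresheaf generated by the path and its two marks. So the connected presheaves form one strictly descending sequence together with finitely many other components. Hence $\C$ is neither wild nor of finite type.

\emph{There are no other non-wild trees.}
Assume that $\wid\C\le2$, and that $\C$ has no least and no greatest element. Call an element $k$ an edge if $\dn k$ is one. An \emph{exit} of $k$ is an element $p\not\le k$ that covers some element of $\dn k$. Put $D_p=\dn k\cup\dn p$. Since the quiver is a tree, distinct exits give incomparable presheaves $D_p$.

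Suppose that an edge $k$ has two exits $a$ and $b$. Then $D_a,D_b$ is its pair, and $\dn k=\{u,w,k\}$ by Lemma~\ref{lem:plain}(ii). Any further element adjacent to $D_a\cup D_b$ would give a connected down-set contradicting Lemma~\ref{lem:pair}. So $\C=D_a\cup D_b$. Two configurations must be excluded.
\begin{itemize}
\item If both $a$ and $b$ cover $k$, then $\dn a\cup_u\dn b$ and $\dn a\cup_w\dn b$ form a second incomparable pair.
\item Suppose that both cover $u$, and that an element $z$ hangs below $a$. In $\dn a\cup_z\dn a$, attach $\dn k$ to one element of sort $u$ and $\dn b$ to the other. The result is strictly above $D_a$, but it is not above $D_b$.
\end{itemize}
Both contradict Lemma~\ref{lem:pair}. Up to symmetry, (T1)--(T3) remain.

Now suppose that every edge has at most one exit. As there is no least element, some maximal element is an edge. As there is no greatest element, this edge has an exit. So we can choose $m$ minimal among the edges whose exit $p_1$ covers an element $x<m$.

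No element $y$ with $x\le y<m$ is an edge. For $y>x$ this follows from minimality, and for $y=x$ it holds because $x$ has two exits. Hence $\dn m$ is a chain $o_1<\dots<o_t=x<q_1<\dots<q_s=m$ with a non-empty forest hung below $m$.

Every connected down-set strictly containing $\dn m$ contains $D_{p_1}$. By Lemma~\ref{lem:pair}, these down-sets form a chain. So, as long as $p_j$ is not an edge, it has at most one upper cover $p_{j+1}$. If we reach an edge $p_r$, then its only exit is $q_1$. Thus $\C$ has the shape described in (F2), and it remains to check the parameters.

If $t\ge2$ and $r\ge2$, then
\[
\dn m\cup_{o_1}\dn p_2,\qquad \dn m\cup_{o_2}\dn p_1,\qquad \dn m\cup_{o_1}\dn p_1
\]
is a fork above $\dn m$. So $t\ge2$ forces $r=1$. By symmetry, it also forces $s=1$ when a non-empty forest hangs below $p_r$. Finally, if $t\ge3$, $r=1$ and $s\ge2$, then
\[
\dn m\cup_{o_1}(\dn p_1\cup_{o_2}\dn q_2),\qquad
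\dn m\cup_{o_1}(\dn p_1\cup_{o_3}\dn q_1),\qquad
\dn m\cup_{o_1}\dn p_1
\]
is a fork. This leaves exactly the parameters listed in (F2).
\end{proof}

\begin{corollary}\label{cor:direct}
A finite direct category that is not a poset is wild. Thus filtered colimit elimination fails for a finite system of dependent sorts as soon as one sort depends on another in two different ways.
\end{corollary}
\begin{proof}
Two objects joined by distinct parallel morphisms span a full subcategory, which is wild by Theorem~\ref{thm:quiver}. Left Kan extension along a full inclusion is fully faithful, so every poset embeds into $\sigma(\Ps)$.
\end{proof}

Table~\ref{tab} lists some examples, including several from \cite{Kaw2}.

\begin{thebibliography}{HNOS}
\bibitem[ARV]{ARV} J. Ad\'amek, J. Rosick\'y and E. M. Vitale, \emph{Birkhoff's variety theorem in many sorts}, Algebra Universalis 68 (2012), 39--42.
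\bibitem[Bir]{Bir} G. Birkhoff, \emph{On the structure of abstract algebras}, Proc. Cambridge Philos. Soc. 31 (1935), 433--454.
\bibitem[DGP]{DGP} B. A. Davey, C. T. Gray and J. G. Pitkethly, \emph{The homomorphism lattice induced by a finite algebra}, arXiv:1603.00129.
\bibitem[DKV]{DKV} V. Dalmau, P. G. Kolaitis and M. Y. Vardi, \emph{Constraint satisfaction, bounded treewidth, and finite-variable logics}, CP 2002, Lecture Notes in Comput. Sci. 2470, 310--326.
\bibitem[Dro]{Dro} Yu. A. Drozd, \emph{Tame and wild matrix problems}, Representation Theory II, Lecture Notes in Math. 832 (1980), 242--258.
\bibitem[Erd]{Erd} P. Erd\H os, \emph{Graph theory and probability}, Canad. J. Math. 11 (1959), 34--38.
\bibitem[Gab]{Gab} P. Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. 6 (1972), 71--103.
\bibitem[HNOS]{HNOS} J. Hubi\v cka, J. Ne\v set\v ril, P. Oviedo and O. Serra, \emph{On the homomorphism order of oriented paths and trees}, arXiv:2201.09365.
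\bibitem[Kaw1]{Kaw1} Y. Kawase, \emph{Birkhoff's variety theorem for relative algebraic theories}, arXiv:2304.04382.
\bibitem[Kaw2]{Kaw2} Y. Kawase, \emph{Filtered colimit elimination from Birkhoff's variety theorem}, arXiv:2309.05304.
\bibitem[NT]{NT} J. Ne\v set\v ril and C. Tardif, \emph{Duality theorems for finite structures (characterising gaps and good characterisations)}, J. Combin. Theory Ser. B 80 (2000), 80--97.
\bibitem[NW]{NW} C. St. J. A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. 61 (1965), 697--720.
\bibitem[PT]{PT} A. Pultr and V. Trnkov\'a, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.
\bibitem[Sim]{Sim} S. G. Simpson, \emph{BQO theory and Fra\"iss\'e's conjecture}, in R. Mansfield and G. Weitkamp, Recursive Aspects of Descriptive Set Theory, Oxford University Press, 1985.
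\bibitem[TR]{TR} V. Trnkov\'a and J. Reiterman, \emph{The categories of presheaves containing any category of algebras}, Dissertationes Math. 124 (1975).
\end{thebibliography}

\begin{table}[b]
\centering
\begin{tabular}{llll}
\hline
Base category & Type & Components & Elimination\\
\hline
$\Set^n$, $\Set^{\to}$, cospans & finite & finitely many & holds\\
$G$-sets, $G$ finite & finite & finitely many & holds\\
presheaves on $a>u<k>w<b$ & tame & countably infinite & holds\\
presheaves on $u,w<k<a,b$ & wild & proper class & fails\\
presheaves on $u,w<a,b$ & wild & proper class & fails\\
quivers & wild & proper class & fails\\
$n$-globular sets, $n\ge1$ & wild & proper class & fails\\
\hline
\end{tabular}
\medskip
\caption{The trichotomy for some presheaf categories}
\label{tab}
\end{table}

\end{document}
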